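# The fine torus conjecture fails in every dimension at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fine structure is a triangulation whose edges have length 1 in one direction and 0 in the other. Cossarini conjectured that every integral seminorm on the $d$-torus is realized by a fine structure with the number of simplices prescribed by the Holmes–Thompson volume. We disprove this for every $d\ge3$. In high dimension the conjecture fails even approximately: for some reversible norms, any fine structure without shortcuts has $d^{d/2-o(d)}$ times too many simplices, and this exponent is optimal. The conjecture does hold for the three-dimensional cube, which was left open as a test case.

## 1 Introduction

Many extremal problems in metric geometry compare a volume with the lengths of curves. Gromov's filling area problem [8] and the systolic inequalities are typical. If a metric can be replaced by a combinatorial structure without changing either quantity, such a problem becomes a counting problem with the same optimal constant.

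On surfaces, reversible Finsler metrics can be replaced by systems of curves, with length and area measured by crossings. Cossarini [3] used this to prove sharp filling and systolic inequalities, and a related discretization gives the sharp area bound for Finsler disks in [4].

For asymmetric metrics, Cossarini introduced *fine structures*. In dimension two they are dual to plabic graphs, which also underlie the dimer models attached to lattice polygons [7]. He announced that they discretize all Finsler surfaces. He also proposed them as the discrete model in higher dimension, even for reversible metrics, and stated a precise conjecture for flat tori. We settle this conjecture. The main terms are introduced below.

### 1.1 Fine tori

A *fine torus* $F$ is a finite simplicial set whose realization is identified with $\mathbb R^d/\mathbb Z^d$. The reader may think of a $\mathbb Z^d$-periodic triangulation of $\mathbb R^d$ with compatible orderings of the vertices of its simplices. We always work in the lift to $\mathbb R^d$, and write $n(F)$ for the number of nondegenerate $d$-simplices per period.

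In a simplex with ordered vertices $x_0,\dots,x_d$, the edge joining $x_k$ and $x_l$, $k<l$, is directed from $x_k$ to $x_l$. It has length 1 when traversed forwards and 0 when traversed backwards. Shortest edge paths define an asymmetric distance $\operatorname{dist}$ on the vertices.

### 1.2 The conjecture

A convex body $K\subset\mathbb R^d$ containing the origin is the dual unit ball of the possibly asymmetric seminorm
$$\|v\|_K=\max_{a\in K}\langle a,v\rangle .$$
We denote its volume by $|K|$ and put $V(K)=d!\,|K|$.

**Definition 1.** A fine torus *dominates* $K$ if $\operatorname{dist}(x,x+v)\ge\|v\|_K$ for every vertex $x$ and every $v\in\mathbb Z^d$. It *realizes* $K$ if equality always holds.

The unnormalized Holmes–Thompson volume of the flat torus with seminorm $\|\cdot\|_K$ is $|K|$, and that of a fine simplex is $1/d!^2$. This explains the count in the following statement.

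**Conjecture 1.1** (fine torus conjecture [3, Conjecture 14.1]). *Every lattice polytope $K\subset\mathbb R^d$ containing the origin is realized by a fine torus with $n(F)=d!\,V(K)$.*

The case $d=2$ is stated as Theorem 13.6 in [3]. For $d=3$ the conjecture was open even for $K=[0,1]^3$. It predicts 36 tetrahedra, and the best construction in [3] has 40.

### 1.3 Outline

Section 2 attaches a potential to each point of $K$ and relates the slopes of the potentials to the number of simplices. In Section 3 we give a counterexample in every dimension $d\ge3$ (Theorem 3.3).

One might still hope to approximate lengths and volume after rescaling. Section 4 rules this out in high dimension, where the volume must be too large by a factor $(c\sqrt d/\log d)^d$ (Theorem 4.3). Section 5 shows that a factor $(C\sqrt d)^d$ always suffices for domination. In Section 6 we realize the cube with 36 tetrahedra. We close with some open questions.

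## 2 Potentials and their slopes

A real function $f$ on the vertices of $F$ has *period* $a\in\mathbb R^d$ if $f(x+v)=f(x)+\langle a,v\rangle$ for all vertices $x$ and all $v\in\mathbb Z^d$. Its *slope* on a $d$-simplex $\sigma=(x_0,\dots,x_d)$ is
$$\nabla_\sigma f=\big(f(x_k)-f(x_{k-1})\big)_{k=1}^d .$$
Let $\Delta=\operatorname{conv}\{0,e_1,\dots,e_d\}$. Let $\varepsilon_\sigma=\pm1$ be the orientation of the ordered simplex $\sigma$ in $\mathbb R^d$.

The following functions are discrete Busemann functions. Their use for estimating the volume of a torus goes back to Burago and Ivanov; see [2].

**Lemma 2.1.** *If $F$ dominates $K$, then for every $a\in K$ there is a function $f_a$ with period $a$ and $\nabla_\sigma f_a\in\Delta$ for all $\sigma$. If $a\in\mathbb Z^d$, it is integer-valued, so its slopes are vertices of $\Delta$.*

*Proof.* Fix a vertex $o$ and put
$$f_a(x)=\inf_{v\in\mathbb Z^d}\big(\operatorname{dist}(o+v,x)+\langle a,v\rangle\big).$$
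This is finite, because
$$\operatorname{dist}(o+v,x)+\operatorname{dist}(x,o)\ge\|-v\|_K\ge-\langle a,v\rangle .$$
The function has period $a$, and it is integer-valued if $a\in\mathbb Z^d$. By the triangle inequality, $0\le f_a(y)-f_a(x)\le1$ on each directed edge $x\to y$. Hence the entries of $\nabla_\sigma f_a$ are non-negative, and their sum $f_a(x_d)-f_a(x_0)$ is at most 1. ∎

We call $f_a$ the *potential* of $a$.

**Lemma 2.2.** *If $\varphi_1,\dots,\varphi_d$ have periods $a_1,\dots,a_d$, then*
$$\sum_\sigma\varepsilon_\sigma\det(\nabla_\sigma\varphi_1,\dots,\nabla_\sigma\varphi_d)=d!\,\det(a_1,\dots,a_d),$$
*where $\sigma$ runs over the $d$-simplices in one period.*

*Proof.* The coboundary $\delta\varphi_j$ descends to a 1-cocycle on the torus, with class $\langle a_j,\cdot\rangle$. For a permutation $\pi$, the cup product $\delta\varphi_{\pi(1)}\cup\dots\cup\delta\varphi_{\pi(d)}$ takes the value $\prod_k(\nabla_\sigma\varphi_{\pi(k)})_k$ on $\sigma$. On the fundamental cycle $\sum\varepsilon_\sigma\sigma$ it takes the value $\operatorname{sgn}(\pi)\det(a_1,\dots,a_d)$. Multiply by $\operatorname{sgn}(\pi)$ and sum over $\pi$. ∎

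**Lemma 2.3.** *If every term of the sum in Lemma 2.2 is positive, then $\Phi=(\varphi_1,\dots,\varphi_d)$ is injective on the vertices.*

*Proof.* Extend $\Phi$ affinely over the simplices to a map $\mathbb R^d\to\mathbb R^d$. It lies at bounded distance from a linear map, whose determinant is positive by Lemma 2.2. So $\Phi$ is proper and has degree 1.

On each closed $d$-simplex, $\Phi$ is injective and preserves orientation. These simplices cover $\mathbb R^d$, so all fibres are finite. The local degree at a point $x$ is the number of preimages, near $x$, of any generic point near $\Phi(x)$. We can choose that generic point in the image of a $d$-simplex containing $x$, so the local degree is at least 1. The local degrees along a fibre add up to 1, and the claim follows. ∎

## 3 A counterexample in every dimension $d\ge3$

We first find a lower bound on $n(F)$ whose equality case is rigid. We then exhibit a polytope for which this bound is the conjectured value but cannot be attained.

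Suppose that $F$ dominates $K$, and let $(r_1,s_1),\dots,(r_d,s_d)$ be pairs of lattice points of $K$. Fix a $d$-simplex $\sigma$. The *colour* of a lattice point $a\in K$ is $\hat a=(\nabla_\sigma f_a,1)\in\mathbb R^{d+1}$. By Lemma 2.1 there are $d+1$ possible colours, and they form a basis of $\mathbb Z^{d+1}$. Put
$$D_\sigma=\det\big(\nabla_\sigma(f_{r_1}-f_{s_1}),\dots,\nabla_\sigma(f_{r_d}-f_{s_d})\big).$$

**Lemma 3.1.** *We have $D_\sigma\in\{-1,0,1\}$. If $D_\sigma\ne0$, then for all $\lambda_j,\mu_j>0$ and every colour $\hat c$, the determinant*
$$\det(\lambda_1\hat r_1-\mu_1\hat s_1,\ \dots,\ \lambda_d\hat r_d-\mu_d\hat s_d,\ \hat c)\tag{3.1}$$
*is non-zero and has the sign of $D_\sigma$.*

*Proof.* When all weights are 1, expansion along the last row shows that (3.1) equals $D_\sigma$. Consider the graph on the $d+1$ colours with edges $\{\hat r_j,\hat s_j\}$. If it contains a loop or a cycle, then $D_\sigma=0$.

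Otherwise it is a spanning tree. Root it at $\hat c$ and match each edge with its endpoint farther from the root. Write the matrix in the basis of colours, ordered by distance from the root, and order the columns according to the matching. It becomes triangular. Its diagonal consists of a 1 and, for each $j$, one of $\lambda_j$ and $-\mu_j$. Both claims follow. ∎

**Proposition 3.2.** *We have*
$$n(F)\ge d!\,|\det(r_1-s_1,\dots,r_d-s_d)|.$$
*If equality holds, there are no vertices $x,y$ and $t\in\mathbb R$ for which the numbers*
$$h(a)=f_a(y)-f_a(x)-t,\qquad a\in\{r_1,s_1,\dots,r_d,s_d\},$$
*take both signs and satisfy $h(r_j)h(s_j)>0$ for every $j$.*

*Proof.* The inequality follows from Lemmas 2.2 and 3.1. Assume equality. After exchanging $r_1$ and $s_1$ if necessary, we have $\varepsilon_\sigma D_\sigma=1$ for every $\sigma$.

Suppose that $x,y,t$ exist, and choose $c,c'$ with $h(c)>0>h(c')$. In particular $x\ne y$. Define
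$$\ell_j=\frac{f_{r_j}}{|h(r_j)|}-\frac{f_{s_j}}{|h(s_j)|}\quad(1\le j\le d),\qquad \ell_0=\frac{f_c}{|h(c)|}+\frac{f_{c'}}{|h(c')|}.$$
Let $m_j$ be the sum of the two coefficients in $\ell_j$, so that $m_0>0$. The sign conditions give $\ell_j(y)-\ell_j(x)=t\,m_j$ for $0\le j\le d$. Hence the functions $\varphi_j=\ell_j-(m_j/m_0)\ell_0$, $1\le j\le d$, take the same values at $x$ and at $y$.

On the other hand, column operations give
$$m_0\det(\nabla_\sigma\varphi_1,\dots,\nabla_\sigma\varphi_d)=\det\big((\nabla_\sigma\ell_1,m_1),\dots,(\nabla_\sigma\ell_d,m_d),(\nabla_\sigma\ell_0,m_0)\big).$$
Expanding the last column writes the right side as a positive combination of two determinants of the form (3.1). It therefore has sign $D_\sigma=\varepsilon_\sigma$. This contradicts Lemma 2.3. ∎

We now define the polytope. Let $u_0=0$, $u_1=e_1$, $u_2=e_2$, with indices taken modulo 3, and put
$$a_i=u_i,\qquad b_i=14u_i+2e_3,\qquad c_j=e_1+e_2+e_3+d\,e_j\quad(4\le j\le d).$$
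The points $a_i,b_i$ span a frustum of a triangle in $\mathbb R^3$. It has $e_1+e_2+e_3$ in its interior, and its normalized volume is $2(1+14+14^2)=422$.

The convex hull $Q$ of all the points is an iterated pyramid over this frustum. So $V(Q)=422\,d^{d-3}$, and $z=(1,\dots,1)$ is an interior point of $Q$. Thus $K_d=Q-z$ is the dual ball of an integral norm.

**Theorem 3.3.** *For every $d\ge3$, every fine torus that dominates $K_d$ satisfies $n(F)>d!\,V(K_d)$. Hence Conjecture 1.1 is false in every dimension $d\ge3$.*

*Proof.* We label the lattice points of $K_d$ and their potentials by the corresponding points of $Q$. Use the $d$ pairs
$$(a_1,b_0),\quad(a_2,b_1),\quad(a_0,b_2),\quad(c_j,a_0)\ \ (4\le j\le d).$$
The first three differences are $(1,0,-2)$, $(-14,1,-2)$ and $(0,-14,-2)$, with determinant $-422$. So the determinant of all $d$ differences has absolute value $V(K_d)$. Proposition 3.2 gives $n(F)\ge d!\,V(K_d)$. Assume that equality holds.

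The integer-valued functions $w_i=14f_{a_i}-f_{b_i}$ all have the same period, so their differences are $\mathbb Z^d$-invariant. We count the values of
$$W=(w_1-w_0,\ w_2-w_1)$$
on the vertices in two ways.

*Step 1: the values of each $w_{i+1}-w_i$ lie in a set of 16 consecutive integers.* Otherwise there are vertices $x,y$ such that the increments $\alpha_k,\beta_k,\gamma_j$ of $f_{a_k},f_{b_k},f_{c_j}$ from $x$ to $y$ satisfy
$$14(\alpha_{i+1}-\alpha_i)-(\beta_{i+1}-\beta_i)\ge16.\tag{3.2}$$
This remains true when $y$ is replaced by $y+v$ with $v\in\mathbb Z^d$. We choose the coordinates of $v$ in turn.

The coordinates $v_1,v_2$ let us prescribe the differences between $\alpha_0,\alpha_1,\alpha_2$. We arrange that $\alpha_{i+1}-\alpha_i=1$ and that $\alpha_{i+2}-\alpha_i$ is very negative. Then (3.2) gives $\beta_i-\beta_{i+1}\ge2$. Since $w_{i+2}-w_i$ is invariant, $\beta_{i+2}-\beta_i$ is also very negative.

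The coordinate $v_3$ shifts all the $\beta_k$ against all the $\alpha_k$ by an arbitrary even integer. We arrange that $\beta_i-\alpha_{i+1}\in\{0,1\}$. With $t=\alpha_i+\frac12$, we now have
$$\alpha_{i+1},\ \beta_i>t,\qquad \alpha_{i+2},\ \beta_{i+1}<t,\qquad \alpha_i,\ \beta_{i+2}<t.$$

Finally, for $j\ge4$ the coordinate $v_j$ shifts $\gamma_j$ against all other increments by an arbitrary multiple of $d$. We put $\gamma_j$ on the same side of $t=\alpha_i+\frac12$ as $\alpha_0$. The resulting sign pattern is excluded by Proposition 3.2.

*Step 2: $W$ takes at most 192 values.* By Step 1, each coordinate of $W$, and also their sum, is confined to 16 consecutive integers. The number of points of $\{0,\dots,15\}^2$ with coordinate sum $s\in\{0,\dots,30\}$ is $16-|s-15|$. The sixteen largest of these numbers add up to
$$16+2(15+14+\dots+9)+8=192.$$

*Step 3: $W$ takes at least 196 values.* Modulo 14 we have $W\equiv-\Psi$, where
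$$\Psi=(f_{b_1}-f_{b_0},\ f_{b_2}-f_{b_1}).$$
Extend $\Psi$ affinely over the simplices. It lies at bounded distance from a linear map onto $\mathbb R^2$, so it is surjective.

Along the ordered vertices of a simplex, each potential $f_{b_k}$ increases at most once, and then by 1. So $\Psi$ maps these vertices to corners of a single unit lattice square. A lattice point in the convex hull of such corners is one of them. Hence every point of $\mathbb Z^2$ is the image of a vertex, and $W$ meets all $14^2=196$ residue classes.

Steps 2 and 3 contradict each other. ∎

**Remark 1.** The shape of the frustum is modelled on an example of Špenko and Van den Bergh [11], a four-dimensional Gorenstein toric singularity with no toric non-commutative crepant resolution. Their obstruction, like that of Efimov [5] for exceptional collections of line bundles, is that too few lattice points have admissible pairwise differences. Proposition 3.2 derives a constraint of this kind from the number of simplices alone. No result of [5] or [11] is used here.

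## 4 The lower bound on the excess

Theorem 3.3 concerns the exact count. We now allow rescaling, and bound from below the *excess* $n(F)/(d!\,V(\lambda K))$ of a fine torus that dominates $\lambda K$. Here $\lambda$ is any positive real number.

The idea is to average many potentials. On each simplex the points of $K$ split into $d+1$ colour classes, and there is much cancellation within every class.

**Lemma 4.1.** *Let $p_1,\dots,p_N\in K$ and $G=\sum_i p_ip_i^{\mathsf T}$. Let $m$ be the maximum of*
$$\prod_{k=1}^d\Big\|\sum_{i\in S_k}p_i\Big\|_2$$
*over pairwise disjoint sets $S_1,\dots,S_d\subset\{1,\dots,N\}$. If $F$ dominates $\lambda K$, then*
$$m\cdot n(F)\ge d!\,\lambda^d\det G .$$

*Proof.* Put $\varphi_j=\sum_i(p_i)_j\,f_{\lambda p_i}$. The periods of these functions are the columns of $\lambda G$. On a simplex $\sigma$, their slopes are the columns of $\sum_i g_ip_i^{\mathsf T}$, where $g_i=\nabla_\sigma f_{\lambda p_i}\in\Delta$.

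The determinant of this matrix is affine in each $g_i$. Its absolute value is therefore maximized when every $g_i$ is a vertex of $\Delta$. In that case the $k$-th row is the sum of the $p_i$ with $g_i=e_k$, and Hadamard's inequality bounds the determinant by $m$. Now apply Lemma 2.2. ∎

We also need a standard volume estimate for polytopes with few vertices; compare [1]. Let $\rho(t)=\mathbb P(|Z|>t)$ for a standard Gaussian variable $Z$.

**Lemma 4.2.** *If $p_1,\dots,p_N\in\{-1,1\}^d$ span $\mathbb R^d$ and $K=\operatorname{conv}\{\pm p_i\}$, then for every $t>0$,*
$$V(K)^{1/d}\le t\sqrt{2\pi d}\;(1-\rho(t))^{-N/d}.$$

*Proof.* Šidák's inequality [10] says that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. The body $t\sqrt d\,K^\circ$ is an intersection of $N$ slabs of measure $1-\rho(t)$. Bounding the Gaussian density by $(2\pi)^{-d/2}$ gives
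$$|K^\circ|\ge(2\pi)^{d/2}(t\sqrt d)^{-d}(1-\rho(t))^N.$$
By the Blaschke–Santaló inequality [9],
$$d!\,|K|\,|K^\circ|\le \frac{d!\,\pi^d}{\Gamma(d/2+1)^2}\le(2\pi)^d .$$
Combining the two estimates proves the lemma. ∎

**Theorem 4.3.** *There is an absolute constant $c>0$ with the following property. For every $d\ge2$ there is an origin-symmetric polytope $K$ with vertices in $\{-1,1\}^d$ such that, for every $\lambda>0$, every fine torus dominating $\lambda K$ satisfies*
$$n(F)\ge\Big(\frac{c\sqrt d}{\log d}\Big)^{d}\,d!\,V(\lambda K).$$

*Proof.* Let $N=8d^2$, and choose $p_1,\dots,p_N$ independently and uniformly in $\{-1,1\}^d$. The expected squared Hilbert–Schmidt norm of $G/N-I$ is $d(d-1)/N<1/8$. By Markov's inequality, with probability greater than $1/2$ all eigenvalues of $G$ are at least $N/2$, and then
$$\det G\ge(4d^2)^d.\tag{4.1}$$

Next put $B(s)=8s\big(d\log5+s\log(6N)\big)$. For a set $S$ of size $s\ge1$ and a unit vector $\theta$, Hoeffding's inequality gives
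$$\mathbb P\Big(\sum_{i\in S}\langle p_i,\theta\rangle>\tfrac12\sqrt{B(s)}\Big)\le5^{-d}(6N)^{-s}.$$
Take a union bound over a $\frac12$-net of the sphere of size at most $5^d$, and over the at most $N^s$ sets of each size $s$. With probability at least $1-\sum_{s\ge1}6^{-s}=4/5$, we obtain
$$\Big\|\sum_{i\in S}p_i\Big\|_2^2\le B(|S|)\quad\text{for all }S.\tag{4.2}$$

Fix points satisfying (4.1) and (4.2), and let $K=\operatorname{conv}\{\pm p_i\}$. Since $B$ is increasing and log-concave, the quantity $m$ of Lemma 4.1 satisfies
$$m^{2/d}\le B(N/d)\le C_1d^2\log d$$
for an absolute constant $C_1$. That lemma gives
$$n(F)\ge d!\,\lambda^d\Big(\frac{4d}{\sqrt{C_1\log d}}\Big)^d.$$

Finally, take $t=\sqrt{2\log(16d)}$. Then $\rho(t)\le e^{-t^2/2}=1/(16d)$, so $(1-\rho(t))^{8d}\ge1/2$. Lemma 4.2 gives $V(K)^{1/d}\le C_2\sqrt{d\log d}$ for an absolute constant $C_2$, and the theorem follows. ∎

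The same lemmas give an explicit example, using a classical family of mutually unbiased bases.

**Example 1.** Let $q=256$ and $d=q^2=65536$. Index the coordinates by $(u,v)\in\mathbb F_q^2$, and consider the $N=q^3$ vectors
$$p_{abc}(u,v)=(-1)^{\operatorname{Tr}(auv+bu+cv)},\qquad a,b,c\in\mathbb F_q .$$
Let $K$ be the convex hull of the vectors $\pm p_{abc}$.

Summing first over $v$ shows that vectors with the same $a$ form an orthogonal basis, and that vectors with different $a$ have inner product $\pm q$. Thus $G=q^3I$, and a sum of $s$ distinct vectors has squared length at most $qs(q+s)$. This bound is increasing and log-concave in $s$, so $m^{2/d}\le2q^3$. Lemma 4.1 gives
$$n(F)\ge d!\,\lambda^d\big(q\sqrt{128}\big)^d.$$

Since $\rho(4)<7\cdot10^{-5}$, we have $(1-\rho(4))^{256}>0.98$. Lemma 4.2 then gives $V(K)^{1/d}<10.24\,q$. As $\sqrt{128}>11.3$, every fine torus dominating $\lambda K$ has excess greater than $1.1^d$.

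**Remark 2.** Suppose that, after division by $\lambda$, the distances $\operatorname{dist}(x,x+v)$ approximate $\|v\|_K$ with relative error at most $\eta<1$. Then $F$ dominates $(1-\eta)\lambda K$. So, for the polytopes above in high dimension, fine tori cannot approximate lengths and volume at the same time. The same holds for any body between $K$ and $1.01K$. In particular, it holds for some smooth, strongly convex, reversible norms.

## 5 The upper bound on the excess

Our constructions use the *alcove triangulation* of $\mathbb R^I/\mathbb R\mathbf 1$, where $I$ is a finite set. It is cut out by the hyperplanes $z_a-z_b\in\mathbb Z$. Its simplices are spanned by the chains
$$z_0<z_1<\dots<z_k<z_0+\mathbf 1$$
in the coordinatewise partial order on $\mathbb Z^I$.

A probability vector $\mu$ on $I$ orders these simplices as follows. Represent each vertex by its unique lift $z\in\mathbb Z^I$ with $0\le\langle\mu,z\rangle<1$. All lifts of the vertices of a $k$-simplex form a two-sided infinite chain, along which $\langle\mu,\cdot\rangle$ is non-decreasing. The representatives are therefore $k+1$ consecutive terms of this chain, and we order them accordingly. Along a directed edge, every coordinate increases by 0 or 1. Consequently,
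$$\operatorname{dist}(z,z')\ge\max_{a\in I}(z'_a-z_a),\tag{5.1}$$
and the same bound holds in any subcomplex.

**Theorem 5.1.** *There is an absolute constant $C$ such that, for every convex body $K\subset\mathbb R^d$ containing the origin and all sufficiently large $\lambda$, some fine torus dominates $\lambda K$ and satisfies*
$$n(F)\le(C\sqrt d)^d\,d!\,V(\lambda K).$$

*Proof.* By Galicer, Merzbacher and Pinasco [6], $K$ lies in a simplex of volume at most $(C_0\sqrt d)^d|K|$, with $C_0$ absolute. Enlarge this simplex slightly, dilate it by $\lambda$, and round its vertices. For large $\lambda$ we obtain a lattice simplex $T=\operatorname{conv}\{a_0,\dots,a_d\}\supset\lambda K$ with
$$V(T)\le2(C_0\sqrt d)^dV(\lambda K).$$

Take $I=\{0,\dots,d\}$, and choose $\mu$ with $\sum\mu_ia_i=0$. The map $v\mapsto(\langle a_i,v\rangle)_i$ identifies $\mathbb R^d$ with $\mathbb R^I/\mathbb R\mathbf 1$. It sends $\mathbb Z^d$ to a sublattice of index $V(T)$ in the lattice of vertices, and these translations preserve $\langle\mu,\cdot\rangle$. There are $d!$ alcoves per vertex, so we obtain a fine torus with $d!\,V(T)$ simplices. It dominates $T$ by (5.1). ∎

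Theorems 4.3 and 5.1 show that, at large scale, the worst excess needed for domination in dimension $d$ is $d^{d/2+o(d)}$.

## 6 The cube

The test case of [3] is not a counterexample. The construction below uses the Alexander–Whitney approximation of the diagonal in a product of two square grids.

**Proposition 6.1.** *The cube $[0,1]^3$ is realized by a fine torus with 36 tetrahedra.*

*Proof.* Take $I=\{0,1\}^3$, with $\mu$ concentrated at $000$. Let $v\in\mathbb Z^3$ act by adding $(\langle a,v\rangle)_{a\in I}$. Write $z=(g\,|\,h)$, where $g$ and $h$ collect the coordinates on the bottom and top faces of the cube, each in the order $00,10,01,11$.

In $\mathbb R^4/\mathbb R\mathbf 1$, label the point $(0,m,n,m+n)$ by $(m,n)$, and the point $(0,m,n,m+n+1)$ by $(m+\frac12,n+\frac12)$. Divide each unit square of $\mathbb R^2$ into four triangles at its centre. The labelling identifies this triangulated plane with a subcomplex $D$ of the alcove triangulation.

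Let $\Gamma\subset\mathbb R^2$ be the staircase through the points $(m,m)$ and $(m+1,m)$, $m\in\mathbb Z$. Let $M\subset\mathbb R^I/\mathbb R\mathbf 1$ consist of the points $(g\,|\,h)$ for which $g$ and $h$ project to points $(s,t)$ and $(s',t')$ of $D$ with $(s,s')\in\Gamma$ and $(t,t')\in\Gamma$. This is a subcomplex of the alcove triangulation. The coordinates
$$\Big(\frac{s+s'}2,\ \frac{t+t'}2,\ h_{00}-g_{00}\Big)$$
identify it equivariantly with $\mathbb R^3$.

Per period, the image of $M$ in $D\times D$ consists of eight products of a triangle and a point, and two products of two edges. Over the product of a $k$-simplex and an $l$-simplex, the top simplices modulo $e_3$ correspond to the interleavings of two cyclic sequences of lengths $k+1$ and $l+1$. There are $(k+l+1)!/(k!\,l!)$ of these. So $M$ has $8\cdot3+2\cdot6=36$ tetrahedra per period.

By (5.1), $M$ dominates the cube. For the reverse inequality it suffices to show that $\operatorname{dist}(x+e_i,x)=0$ and $\operatorname{dist}(x,x+e_i)\le1$ for every vertex $x$ and every $i$.

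For $i=3$ there is a directed edge from $x$ to $x+e_3$. The cases $i=1$ and $i=2$ are symmetric. For $i=1$, the table gives two paths from $x$ to $x+e_1$. A minus sign marks a backward edge, and $0$ abbreviates $0000$.

| Vertex $x$ | Only forward edges | One forward edge |
|---|---|---|
| $g$ and $h$ are grid points | $(0101\vert0),\ (0\vert0101)$ | $(0101\vert1111),\ -(0\vert1010)$ |
| $g$ is a centre | $(0100\vert0),\ (0\vert0101),\ (0001\vert0)$ | $(0111\vert1111),\ -(0\vert1010),\ -(0010\vert0)$ |
| $h$ is a centre | $(0\vert0100),\ (0101\vert0),\ (0\vert0001)$ | $-(0\vert1000),\ (0101\vert1111),\ -(0\vert0010)$ |

In the first row, the two steps are taken in the order shown if $s=s'$, and in the opposite order if $s=s'+1$. In every row, the reverse of the first path has length 0 and the second path has length 1. ∎

## 7 Final remarks

The two obstructions above are of different kinds. Theorem 3.3 is arithmetic. It excludes the exact count for one polytope in each dimension and makes no claim about dilates of that polytope. Theorem 4.3 is stable under dilation and perturbation, but it needs high dimension.

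We do not know the least dimension in which approximate discretization fails. Example 1 shows that it is at most 65536, and dimension three is the natural next case. We also do not know whether the logarithm in Theorem 4.3 can be removed.

Our examples need more simplices than their Holmes–Thompson volume predicts. They therefore have no bearing on the question of Burago and Ivanov [2], whether a Finsler torus can have less volume than the flat torus with the same stable norm.
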